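\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Classification of Characters on $S(2^\infty)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S(2^\infty)$ be the group of dyadic permutations of the space of
infinite $0,1$-sequences. Dudko proved that its indecomposable
characters are the functions $\mu(\Fix(s))^\alpha$ with
$\alpha\in\mathbb{Z}_+\cup\{\infty\}$. We give a short proof based on
Bessel's inequality and the Fourier expansion on a finite abelian
group. The description of characters on the full group of the odometer
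follows, with no continuity assumption.
\end{abstract}

\section{Introduction.}
Let $X=\{0,1\}^{\mathbb{N}}$ carry the uniform product measure $\mu$,
and let $X_n=\{0,1\}^n$. The symmetric group $S(2^n)$ of the set $X_n$
acts on $X$ through the first $n$ coordinates. These groups increase
with $n$, and their union is denoted by $S(2^\infty)$. It lies in the
\emph{full group} $[T]$ of the odometer $T$, which consists of the
Borel automorphisms of $X$ that preserve every $T$-orbit. As usual, we
identify elements of $[T]$ that agree almost everywhere. We write
$\Fix(f)$ for the set of fixed points of $f$ and $\supp(f)$ for its
complement.

The indecomposable characters on $S(2^\infty)$ were found by A.~Dudko
\cite{D}. Two methods are known for this group and its relatives. The
first is that of \cite{D} and of the more general papers of Dudko and
Medynets \cite{DM1,DM2}. One builds a family of projections in the von
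Neumann algebra of an indecomposable character, obtains a formula with
real exponents, and shows separately that the exponents are integers.
The second is the asymptotic method of Vershik and Kerov, used by
Leinen and Puglisi \cite{LP}, Goryachko and Petrov \cite{GP}, and
Nessonov and Ngo \cite{NN1}. It requires computing limits of
irreducible characters of large symmetric or alternating groups.

The proof in this paper needs no von Neumann algebras, no
multiplicativity of indecomposable characters and no representation
theory of symmetric groups. We first show that the value of an
\emph{arbitrary} character at $s$ depends only on $t=\mu(\Fix(s))$. One
commutator identity does this for all cycle types at once. We then
restrict the character to finite abelian subgroups and find that it is
a power series in $t$ with nonnegative coefficients. The exponents
appear as cardinalities of finite sets, so their integrality needs no
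proof.

Several ingredients have earlier sources. The reduction to involutions,
the flips $w_i$ of Section~3, and the idea of producing orthogonal
vectors from conjugates of $s$ that act on additional coordinates come
from \cite{D}; a related orthogonality argument appears in \cite{B}.
In \cite{D} the conjugates are constructed by a case analysis on cycle
lengths, which identity (\ref{comm}) below replaces.
Proposition~\ref{series} is a variant of Schoenberg's theorem \cite{S}
(see \cite{DP} for Hamming cubes), and we prove it by the sampling
argument familiar from de Finetti's theorem \cite{DF}. Restrictions of
characters to a similar abelian subgroup are studied in \cite{NN2}.

We now fix the terminology and state the results.
\begin{Def}
A \emph{character} on a group $G$ is a function $\chi:G\to\mathbb{C}$
that is constant on conjugacy classes, equals $1$ at the identity $e$,
and has all matrices $\{\chi(g_j^{-1}g_i)\}_{i,j=1}^m$ nonnegative
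definite. The extreme points of the convex set of characters are called
\emph{indecomposable}.
\end{Def}
The GNS construction gives a unitary representation $\pi$ of $G$ and a
unit vector $\xi$ with $\chi(g)=(\pi(g)\xi,\xi)$. In particular,
$|\chi|\leqslant1$. For $\alpha\in\mathbb{Z}_+\cup\{\infty\}$ put
$$\chi_\alpha(f)=\mu(\Fix(f))^\alpha,$$
where $0^0=1^\infty=1$ and $t^\infty=0$ for $0\leqslant t<1$.

\begin{Th}\label{main}
The indecomposable characters on $S(2^\infty)$ are exactly the
functions $\chi_\alpha$, $\alpha\in\mathbb{Z}_+\cup\{\infty\}$.
Moreover, every character on $S(2^\infty)$ has a unique expansion
\begin{equation}\label{expansion}
\chi=\sum_{\alpha\in\mathbb{Z}_+\cup\{\infty\}}p_\alpha\chi_\alpha,
\qquad p_\alpha\geqslant0,\quad\sum_\alpha p_\alpha=1.
\end{equation}
\end{Th}
\begin{Co}\label{full}
The same statements hold for the group $[T]$.
\end{Co}
Sections 2--4 contain the complete proof of Theorem~\ref{main}. For
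continuous characters, Corollary~\ref{full} follows at once from the
density of $S(2^\infty)$ in $[T]$, as in \cite{D}; see also
\cite[Section 5]{CL}. The appendix proves it for all characters.

\section{Construction of characters.}
The functions $\chi_\alpha$ are characters on $[T]$, and hence on
$S(2^\infty)$. Indeed, they equal $1$ at $e$, and they are conjugation
invariant because $[T]$ preserves $\mu$. For $1\leqslant k<\infty$ let
$[T]$ act diagonally on $X^k$, and let $\{\delta_z\}$ be the standard
basis of $\ell^2(X^k)$. Then
$$\chi_k(g_j^{-1}g_i)=\int_{X^k}(\delta_{g_iz},\delta_{g_jz})\,
d\mu^{\otimes k}(z)$$
is an average of Gram matrices, so it is nonnegative definite. Finally,
$\chi_0=1$, and $\chi_\infty$ is the pointwise limit of the $\chi_k$.
It follows that every sum (\ref{expansion}) is a character.

\section{Systems of orthogonal vectors.}
Let $\chi$ be any character on $S(2^\infty)$. By an involution we mean
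an element of order two. Two involutions whose fixed sets have the same
measure have the same cycle type in some $S(2^n)$, so they are
conjugate. For a dyadic rational $t\in[0,1)$, let $\varphi(t)$ be the
common value of $\chi$ on the involutions with fixed set of measure
$t$. Such involutions exist for every such $t$. In this section we show
that $\varphi$ determines $\chi$.

\begin{Lm}\label{bessel}
Let $(g_i)$ and $(h_i)$ be sequences in $S(2^\infty)$. Suppose that
$\chi$ takes one and the same value on all the elements
$$g_j^{-1}g_i,\quad g_j^{-1}h_i,\quad h_j^{-1}g_i,\quad h_j^{-1}h_i
\qquad(i\neq j).$$
Then $\chi(fg_i)-\chi(fh_i)\to0$ for every $f\in S(2^\infty)$.
\end{Lm}
\begin{proof}
The vectors $\eta_i=\pi(g_i)\xi-\pi(h_i)\xi$ are pairwise orthogonal
and have norm at most $2$. By Bessel's inequality,
$\chi(fg_i)-\chi(fh_i)=(\eta_i,\pi(f^{-1})\xi)\to0$.
\end{proof}

\begin{Prop}\label{support}
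For every $s\in S(2^\infty)$, $s\neq e$, one has
$\chi(s)=\varphi(\mu(\Fix(s)))$.
\end{Prop}
\begin{proof}
Let $s\in S(2^n)$, and let $B\subset X_n$ be the set of points moved by
$s$. Let $K$ be the set of involutions with the same fixed set as $s$.
On $K$ the character has the constant value $\varphi(\mu(\Fix(s)))$.

Regard $X_n$ as a group under coordinatewise addition modulo $2$. Cut
each sequence in $X$ into blocks $(x,y_1,y_2,\ldots)$ of length $n$,
and define $u_i,v_i,w_i\in S(2^\infty)$ to change only the block $y_i$:
\begin{align*}
u_i&:\ y_i\mapsto y_i+x,\\
v_i&:\ y_i\mapsto y_i+x+s(x),\\
w_i&:\ y_i\mapsto y_i+(1,\ldots,1)\ \text{ if }x\in B,\qquad
y_i\mapsto y_i\ \text{ if }x\notin B.
\end{align*}
These are commuting involutions, and
\begin{equation}\label{comm}
u_isu_i=sv_i,
\end{equation}
since both sides send $(x,y_i)$ to $(s(x),\,y_i+x+s(x))$. Thus
$\chi(sv_i)=\chi(s)$. Each of $v_i,w_i$ changes $y_i$ exactly when
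$x\in B$. Hence $w_i\in K$, and $v_iv_j,\,v_iw_j,\,w_iw_j\in K$ for
$i\neq j$. Lemma~\ref{bessel} with $g_i=v_i$, $h_i=w_i$, $f=s$ gives
\begin{equation}\label{first}
\chi(sw_i)\to\chi(s).
\end{equation}

Now let $\tau\in S(2^n)$ be a transposition of two points of $B$. It
commutes with every $w_i$, so $\tau w_iw_j\in K$ for $i\neq j$.
Lemma~\ref{bessel} with $g_i=\tau w_i$, $h_i=w_i$ gives
$\chi(f\tau w_i)-\chi(fw_i)\to0$ for every $f$. Write $s$ as a product
of such transpositions and remove them one at a time from the right.
We obtain
\begin{equation}\label{second}
\chi(sw_i)-\chi(w_i)\to0.
\end{equation}
Since $w_i\in K$, the claim follows from (\ref{first}) and
(\ref{second}).
\end{proof}

\section{The proof of the classification theorem.}
\begin{Prop}\label{series}
There are numbers $p_0,p_1,\ldots\geqslant0$ with sum at most $1$ such
that $\varphi(t)=\sum_{k=0}^\infty p_kt^k$ for all dyadic $t\in[0,1)$.
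\end{Prop}
\begin{proof}
Put $N=2^n$. The maps $c:X_n\to X_{2n}$ form a finite abelian group $W$
under addition modulo $2$. We embed $W$ in $S(2^{3n})$ by letting $c$
act as $(x,y)\mapsto(x,y+c(x))$. Every $c\neq0$ is an involution, so
$\chi(c)=\varphi(|c^{-1}(0)|/N)$.

Since $\chi$ is nonnegative definite on $W$, its Fourier expansion is
a convex combination
$$\chi(c)=\sum_\lambda q_\lambda\prod_{x\in X_n}\lambda_x(c(x)),
\qquad q_\lambda\geqslant0,\quad\sum_\lambda q_\lambda=1,$$
where $\lambda=(\lambda_x)_{x\in X_n}$ runs over the families of
homomorphisms $X_{2n}\to\{\pm1\}$. Put
$$Z(\lambda)=\{x\in X_n:\lambda_x\not\equiv1\},\qquad
p_{n,k}=\sum_{|Z(\lambda)|=k}q_\lambda.$$

Fix a dyadic $t\in[0,1)$, and let $n$ be so large that $tN$ is an
integer. Take $A\subset X_n$ with $|A|=tN$, and average the expansion
over all $c$ that vanish on $A$. On the right, the product has average
$1$ if $Z(\lambda)\subset A$, and $0$ otherwise. On the left,
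$\chi(c)=\varphi(t)$ unless $c$ has a zero outside $A$, and the
proportion of such $c$ is at most $N/|X_{2n}|=1/N$. Therefore
$$\Bigl|\varphi(t)-\sum_{Z(\lambda)\subset A}q_\lambda\Bigr|
\leqslant\frac2N.$$
Now average over $A$. A given set of $k\leqslant N$ points lies in a
proportion $\binom{tN}{k}/\binom{N}{k}$ of the sets $A$, so
\begin{equation}\label{sampling}
\Bigl|\varphi(t)-\sum_{k=0}^Np_{n,k}\binom{tN}{k}\Big/\binom{N}{k}\Bigr|
\leqslant\frac2N.
\end{equation}
The ratio $\binom{tN}{k}/\binom{N}{k}=\prod_{j<k}\frac{tN-j}{N-j}$ lies
in $[0,t^k]$ and tends to $t^k$ as $n\to\infty$.

The numbers $p_{n,k}\in[0,1]$ do not depend on $t$. Choose a
subsequence of $n$ along which $p_{n,k}$ has a limit $p_k$ for every
$k$. Then $p_k\geqslant0$ and $\sum p_k\leqslant1$. As
$\sum t^k<\infty$, dominated convergence in (\ref{sampling}) gives
$\varphi(t)=\sum p_kt^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
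Let $\chi$ be a character. Take $p_k$ from Proposition~\ref{series} and
put $p_\infty=1-\sum_{k<\infty}p_k$. Then (\ref{expansion}) holds at
every $s\neq e$ by Proposition~\ref{support}, and at $e$ both sides
equal $1$. The coefficients are unique, because a power series is
determined by its values at the dyadic points of $[0,1)$. Together with
Section~2, this shows that
$(p_\alpha)\mapsto\sum p_\alpha\chi_\alpha$ is an affine bijection from
the probability distributions on $\mathbb{Z}_+\cup\{\infty\}$ onto the
characters. The extreme distributions are the point masses, so the
indecomposable characters are exactly the $\chi_\alpha$.
\end{proof}

\section{Appendix: passage to the full group.}
Equip $[T]$ with the metric $d(f,g)=\mu(\{x:fx\neq gx\})$. We use three
known facts, none of which was needed above.
\begin{itemize}
\item[1)] $S(2^\infty)$ is dense in $[T]$ (see \cite{K}).
\item[2)] Every set of positive measure is the support of an involution
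in $[T]$, and two involutions whose supports have equal measure are
conjugate in $[T]$. This is a standard consequence of ergodicity (see
\cite{K}).
\item[3)] Every $h\in[T]$ is a product of at most three involutions in
$[T]$ supported in $\supp(h)$ (see \cite{R} and
\cite[382M, 382N]{F}).
\end{itemize}
Call an involution \emph{dyadic} if the measure of its support is a
dyadic rational.

\begin{Lm}\label{six}
Let $h\in[T]$, $h\neq e$, and let $D\supset\supp(h)$ have larger
measure than $\supp(h)$. Then $h$ is a product of at most six dyadic
involutions supported in $D$.
\end{Lm}
\begin{proof}
By 3) it suffices to write an involution $r$ supported in $\supp(h)$ as
a product of two such involutions. Split it as $r=r'r''$, where
$r',r''$ are involutions with disjoint supports of equal measure.
Choose an involution $\rho$ supported in $D\setminus\supp(h)$ such that
$\mu(\supp(r'))+\mu(\supp(\rho))$ is dyadic. Then
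$r=(r'\rho)(r''\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
Let $\chi$ be a character on $[T]$, and let $p_\alpha$ be the
coefficients of its restriction to $S(2^\infty)$. The function
$\psi=\sum_{k<\infty}p_k\chi_k$ is continuous on $[T]$. It agrees with
$\chi$ on $S(2^\infty)\setminus\{e\}$, and hence, by 2), on all dyadic
involutions. We show that $\chi(f)=\psi(f)$ for every $f\neq e$. Then
(\ref{expansion}) holds on $[T]$, and the proof ends as for
Theorem~\ref{main}.

We may assume $f\notin S(2^\infty)$. Fix a set $A_0$ of positive
measure disjoint from $f^{-1}(A_0)$. Take $g\in S(2^\infty)$ with
$\varepsilon=d(f,g)<\mu(A_0)/4$; then $g\neq e$. By Lemma~\ref{six},
$f^{-1}g=r_1\cdots r_m$, where $m\leqslant6$ and the $r_l$ are dyadic
involutions supported in a set $D$ of measure $2\varepsilon$. The set
$A=A_0\setminus(D\cup f(D))$ has positive measure, and the sets $A$,
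$f^{-1}(A)$, $D$ are pairwise disjoint.

Choose dyadic involutions $u_1,u_2,\ldots$ with disjoint supports in
$A$. The element $f^{-1}u_if$ is supported in $f^{-1}(A)$, so it
commutes with $f^{-1}g$ and therefore equals $g^{-1}u_ig$. Put
$v_i=(f^{-1}u_if)u_i$. As in (\ref{comm}),
$$u_ifu_i=fv_i,\qquad u_igu_i=gv_i.$$
The $v_i$ are dyadic involutions whose supports are disjoint from each
other and from $D$. In particular, $v_i\to e$. Passing to a
subsequence, assume that $\pi(v_i)\xi$ converges weakly to a vector
$\eta$. Then $\chi(f)=(\pi(f)\eta,\xi)$ and $\chi(g)=(\pi(g)\eta,\xi)$.

For $r\in\{e,r_1,\ldots,r_m\}$ and $i\neq j$ the element $v_jrv_i$ is a
dyadic involution, so
$$(\pi(r)\eta,\eta)=\lim_j\lim_i\chi(v_jrv_i)
=\lim_j\lim_i\psi(v_jrv_i)=\psi(r).$$
Consequently,
$$|\chi(f)-\chi(g)|\leqslant\|\pi(f^{-1}g)\eta-\eta\|
\leqslant\sum_{l=1}^m\|\pi(r_l)\eta-\eta\|
=\sum_{l=1}^m\sqrt{2\psi(e)-2\psi(r_l)}.$$
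Let $g\to f$, which is possible by 1). Since
$d(r_l,e)\leqslant2\varepsilon$, the right side tends to $0$, while
$\chi(g)=\psi(g)\to\psi(f)$. Hence $\chi(f)=\psi(f)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} B. Bekka, Operator-algebraic superrigidity for
$SL_n(\mathbb{Z})$, $n\geqslant3$, Invent. Math. 169 (2007), 401--425.

\bibitem{CL} A. Carderi, F. Le Ma\^itre, More Polish full groups,
arXiv:1411.5976.

\bibitem{DP} S. S. Damase, J. E. Pascoe, Complete discrete
Schoenberg--Delsarte theory for homogeneous spaces, arXiv:2602.09010.

\bibitem{DF} P. Diaconis, D. Freedman, Finite exchangeable sequences,
Ann. Probab. 8 (1980), 745--764.

\bibitem{D} A. Dudko, Characters on the full group of the odometer,
arXiv:1005.4289. Journal version: Characters on the full group of an
ergodic hyperfinite equivalence relation, J. Funct. Anal. 261 (2011),
1401--1414.

\bibitem{DM1} A. Dudko, K. Medynets, On characters of inductive limits
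of symmetric groups, J. Funct. Anal. 264 (2013), 1565--1598.

\bibitem{DM2} A. Dudko, C. Medynets, Characters and
$\mathrm{II}_1$-factor representations of full groups of Cantor minimal
systems, arXiv:2602.16885.

\bibitem{F} D. H. Fremlin, Measure Theory, Vol. 3: Measure Algebras,
Torres Fremlin, Colchester.

\bibitem{GP} E. E. Goryachko, F. V. Petrov, Indecomposable characters
of the group of rational rearrangements of the segment, J. Math. Sci.
174 (2011), 7--14.

\bibitem{K} A. S. Kechris, Global Aspects of Ergodic Group Actions,
Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem{LP} F. Leinen, O. Puglisi, Positive definite functions of
diagonal limits of finite alternating groups, J. London Math. Soc. (2)
70 (2004), 678--690.

\bibitem{NN1} N. Nessonov, N. T. S. Ngo, Indecomposable characters of
inductive limits of symmetric groups, Represent. Theory 29 (2025),
256--288.

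\bibitem{NN2} N. Nessonov, N. T. S. Ngo, Indecomposable characters of
the wreath product of a torus by the infinite block-diagonal symmetric
group, arXiv:2609.25275.

\bibitem{R} V. V. Ryzhikov, Factorization of an automorphism of a
complete Boolean algebra into a product of three involutions, Math.
Notes 54 (1993), 821--824.

\bibitem{S} I. J. Schoenberg, Positive definite functions on spheres,
Duke Math. J. 9 (1942), 96--108.
\end{thebibliography}

\end{document}
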